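# Universality in Classical Coulomb Systems on a Line, without the Conductor Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract**

Charges confined to a line and interacting through the two-dimensional Coulomb potential are studied, for three boundary conditions involving a large transverse distance $W$. Assuming that the system is a macroscopic conductor, Forrester, Jancovici and Téllez found a universal smoothed charge correlation function and a universal $1/W$ term in the free energy. These laws are proved here from the Hamiltonian, for mixtures of positive ions in a uniform background with bounded short-range forces of any sign and strength. They hold at every temperature and at every density outside a countable set of possible first-order transitions. For almost every density, the remainder in the free energy is improved from $o(W^{-1})$ to $O(W^{-2}\ln^5W)$, in which the power of $W$ is optimal. The smoothed charge is shown to be Gaussian. For the one-component plasma, the $W^{-2}$ term is obtained at all temperatures and compared with exact solutions.

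## 1. INTRODUCTION

We deal with classical charges in thermal equilibrium on a line, at inverse temperature $\beta$. They interact through the two-dimensional Coulomb potential, subject to a boundary condition in the transverse direction. Forrester, Jancovici and Téllez$^{(1)}$ (FJT) considered three such conditions:

- **I.** The potential has period $W$.
- **II.** It vanishes on an ideal conductor at a distance $W$ from the line.
- **III.** It vanishes on two ideal conductors, each at a distance $W/2$ from the line.

The table gives the resulting interaction $v$ along the line and its Fourier transform $\tilde v$.

| | $v(x)$ | $\tilde v(k)$ | $K(x)$ | $c$ |
|---|---|---|---|---|
| I | $-\ln\lvert 2\sinh\frac{\pi x}{W}\rvert$ | $\frac{\pi}{k}\coth\frac{Wk}{2}$ | $\frac{\cosh(\pi x/W)}{W^2\sinh^2(\pi x/W)}$ | $\frac{\pi}{8}$ |
| II | $\frac12\ln\left(1+\frac{4W^2}{x^2}\right)$ | $\frac{\pi}{\lvert k\rvert}(1-e^{-2W\lvert k\rvert})$ | $\frac{1}{2\pi^2x^2}+\frac{1}{8W^2\sinh^2(\pi x/2W)}$ | $-\frac{\pi}{24}$ |
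| III | $-\ln\lvert\tanh\frac{\pi x}{2W}\rvert$ | $\frac{\pi}{k}\tanh\frac{Wk}{2}$ | $\frac{1}{W^2\sinh^2(\pi x/W)}$ | $-\frac{\pi}{8}$ |

The function $K$ is related to $\tilde v$ by
$$\frac1{\tilde v(k)}=\frac1{\tilde v(0)}+\int K(x)(1-\cos kx)\,dx \tag{1.1}$$
FJT found that the smoothed charge correlation function is $-K(x)/\beta$, and that the grand potential (or free energy) per unit length obeys $\beta\omega(W)=\beta\omega(\infty)+c/W+o(W^{-1})$. Their derivation postulates that the system responds to external charges as a macroscopic conductor. They verified the result for the one-component plasma, at one to three special temperatures depending on the geometry.

The postulate is not innocuous, since a log-gas can be an insulator.$^{(2)}$ In three dimensions, a microscopic derivation of the analogous force has been given by Mayer expansions, with assumptions on the density profiles and on clustering.$^{(3)}$ For one species with purely logarithmic repulsion, Gaussian fluctuations are known rigorously at all temperatures, on macroscopic$^{(4)}$ and mesoscopic$^{(5)}$ scales. The partition function has also been expanded in the presence of an additional smooth interaction whose range is the size of the system.$^{(6)}$ These theorems allow neither short-range forces nor several species, and therefore do not address the independence of the microscopic detail.

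Here this independence is proved for the systems of Section 2.1. Let $-\sigma$ be the background charge density, $\rho$ the total microscopic charge density, and $\rho_W(f)=\int f(x/W)\rho(x)\,dx$ for real, smooth, compactly supported $f$. Let $\tilde v_1$ be $\tilde v$ at $W=1$.

**Theorem.** *Fix any temperature, fugacities and short-range interaction.*

*(a) The bulk grand potential $\omega(\infty)$ exists. It is differentiable in $\sigma$ outside a countable set, and has a second-order Taylor expansion at almost every $\sigma$.*

*(b) Wherever it is differentiable, in each of the three geometries,*
$$\beta\langle\rho_W(f_1)\rho_W(f_2)\rangle=\int\frac{dk}{2\pi}\,\frac{\tilde f_1(k)\tilde f_2(-k)}{\tilde v_1(k)}+O(\epsilon(W)) \tag{1.2}$$
$$\beta\frac{\partial\omega}{\partial W}=-\frac{c+O(\epsilon(W))}{W^2},\qquad \beta\omega(W)=\beta\omega(\infty)+\frac{c+O(\epsilon(W))}{W} \tag{1.3}$$
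*with $\epsilon(W)\to0$ as $W\to\infty$. Moreover, $\rho_W(f)$ becomes Gaussian in that limit.*

*(c) Wherever it has a second-order Taylor expansion, one can take $\epsilon(W)=W^{-1}\ln^5W$.*

The length $L$ of the system goes to infinity first, and (1.2), (1.3) hold for both the upper and the lower limit. By (1.1), for disjoint supports, (1.2) is the correlation function $-K/\beta$.

Section 2 bounds the fluctuations of the potential and of the charge. Section 3 gives an exact sum rule, which expresses the defect of screening through the fluctuations of the local stress. Section 4 shows that these are small. The theorem follows in Section 5.

Several of the tools are borrowed. Section 2 combines a Widom-type identity$^{(7)}$ with a maximum principle, as Thoma has done for Coulomb gases.$^{(8)}$ Section 3 uses the integration by parts behind Mermin's inequality$^{(9)}$ and the loop equations,$^{(4)}$ and classical expressions for the stress and its fluctuations.$^{(10)}$ The neutral blocks of Section 4 go back to Lieb and Narnhofer.$^{(11)}$ The idea of comparing a deformation of the configurations with the near-additivity of the free energy comes from Leblé and Serfaty.$^{(12)}$

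## 2. LOG-GAS ON A LINE WITH SHORT-RANGE FORCES

### 2.1. The system

The line is closed into a ring of length $L$, on which $|x|$ is the distance to the origin. Sums over $k$ run over the non-zero multiples of $2\pi/L$.

There are finitely many species $a$, with fugacities $z_a>0$ and integer charges $1\le q_a\le q$, one of which is 1. Only neutral configurations are allowed, so $\sigma L$ is an integer. The $N$ particles are labelled in cyclic order, with gaps $g_i=x_{i+1}-x_i$. The short-range energy is
$$U=\sum_i u(a_i,\dots,a_{i+m};\,g_i,\dots,g_{i+m-1}) \tag{2.1}$$
Here $m$ is arbitrary, and $u$ is any bounded $C^2$ function of the variables $\ln g_j$ with bounded first and second derivatives. For instance, each particle may interact with its $m$ nearest neighbours on each side through species-dependent pair potentials $\varphi(x)$, with $\varphi$, $x\varphi'$ and $x^2\varphi''$ bounded. No smallness, sign or convexity is required.

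With $v_L(x)=L^{-1}\sum_k\tilde v(k)e^{ikx}$ and $\gamma=\lim_{x\to0}[v_L(x)+\ln|x|]$, the Hamiltonian is
$$H=\frac12\sum_{i\ne j}q_iq_jv_L(x_i-x_j)+\frac\gamma2\sum_iq_i^2+U \tag{2.2}$$
As in ref. 1, it includes the background and the interaction of each particle with its own images.

Let $\nu$ be the ideal-gas measure, $N!^{-1}\prod z_{a_i}dx_i$ summed over $N$ and the species. Let $\Xi=e^{-\beta L\omega_L}$ be the integral of $e^{-\beta H}d\nu$ over neutral configurations. For one species with $z=1$, $\omega_L$ is the free energy per unit length.

We write $n=\sum q_i\delta(x-x_i)$ and $\rho=n-\sigma$, and call $D$ the primitive of $\rho$ with zero mean. We set $\tilde\rho(k)=\int_0^Le^{-ikx}\rho\,dx$ and $S(k)=\langle|\tilde\rho(k)|^2\rangle/L$.

Throughout, $W\ge3$, $\lambda=\ln W$, and $L\ge4W$ is large enough for $N>m+1$. The norm $\|X\|_p$ is $\langle|X|^p\rangle^{1/p}$, with $p$ finite. Constants $C$ may depend on $p$ and on the fixed parameters, but not on $W$ or $L$.

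It is convenient to write
$$v(x)=w(x/W)-\tfrac12\mu|x|,\qquad \mu=2\pi/W\ \text{ in case I},\quad\mu=0\ \text{ in cases II, III} \tag{2.3}$$
In all cases $w$ is even and positive, and convex for $x>0$. Also $w+\ln x$ is smooth on $[0,1]$, and $|w^{(j)}(x)|\le Cx^{-2-j}$ for $x\ge1$, $j\le3$. Up to a constant, $v_L$ equals
$$\bar v(x)=w_L(x)-\tfrac12\mu x(1-x/L)\quad(0<x<L),\qquad w_L(x)=\sum_{j\in\mathbb Z}w\Big(\frac{x+jL}{W}\Big) \tag{2.4}$$

### 2.2. Electric potential fluctuations

Let $\Phi=v_L*\rho$. We show that, for almost every $y$,
$$\|\Phi(0)-\Phi(y)\|_p\le C(\lambda+\mu|y|) \tag{2.5}$$

We may replace $\Phi$ by $\Psi(x)=\sum_jq_j\bar v(x-x_j)$. Let $\Psi_j$ be this sum without particle $j$, and let $\Delta_j=\Psi_j(x_j)-\Psi_j(y)$. Moving particle $j$ to $y$ affects a bounded number of terms of $U$, so it changes $H$ by $\delta_jH=-q_j\Delta_j+O(1)$.

Exchanging the integration variables $x_j$ and $y$ gives, for $f\ge0$ and almost every $y$,
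$$\Big\langle\sum_jf(x_j)e^{-\beta\delta_jH}\Big\rangle=\frac{\langle N\rangle}{L}\int f$$
Take $f=(1+|x|)^{-2}$ and define $\Delta\ge0$ by $e^{\beta\Delta}=1+\sum_jf(x_j)e^{\beta q_j\Delta_j}$. Then
$$\langle e^{\beta\Delta}\rangle\le C,\qquad\Delta_j\le\Delta+\frac2\beta\ln(1+|x_j|) \tag{2.6}$$

Convexity transfers this bound from the particles to the origin. Let the neighbours of the origin be at $-d_-$ and $d_+$, and put $h=d_-d_+/(d_-+d_+)$. Remove from $\Psi$ the $w_L$ terms of these two particles, and call the rest $\Psi^\circ$. By (2.4), $(\Psi^\circ)''\ge\mu\sigma$ in the gap. At either end $x_j$ of the gap, since $w_L\ge0$ and $\bar v(x)\ge-\mu|x|/2$,
$$\Psi^\circ(x_j)\le\Psi_j(x_j)=\Psi_j(y)+\Delta_j\le\Psi(y)+\Delta_j+\tfrac12q\mu(|y|+|x_j|)$$

Now $\Psi^\circ(0)$ lies below the chord by at least $\mu\sigma d_-d_+/2\ge2\mu\sigma h^2$. With the weights of the chord, the mean of $d_-$ and $d_+$ is $2h$. Using (2.6) and the concavity of the logarithm,
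$$\Psi(0)-\Psi(y)\le q[w_L(d_-)+w_L(d_+)]+\Delta+\tfrac12q\mu|y|+\Big\{\frac2\beta\ln(1+2h)+q\mu h-2\mu\sigma h^2\Big\} \tag{2.7}$$

Let $d=\min(d_-,d_+)$. The first term is at most $C+C\ln^+(W/d)$, and $\mathrm{Prob}(d<r)\le2\sigma r$. Its norms are therefore at most $C\lambda$.

In case I, the curly bracket is at most $C\lambda$ for every $h$.

In cases II and III, $\Psi\ge0$ and $h\le d$. If $\Psi(0)-\Psi(y)>1$ and $h\ge r$, the particles with $|x_j|\ge r$ contribute more than 1 to $\Psi(0)$. Their mean contribution is at most $CW^2/r$, which bounds the probability of this event. Thus the curly bracket, restricted to the event $\Psi(0)-\Psi(y)>1$, has norms at most $C\lambda$.

This proves (2.5) for the positive part. The negative part follows by a translation and the change $y\to-y$.

### 2.3. Charge fluctuations

From (2.5) we deduce
$$\|D(x+r)-D(x)\|_p\le C\lambda^2(1+|r|/W),\qquad\text{and in case I}\quad\|D(x)\|_p\le C\lambda^2 \tag{2.8}$$

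Let $\zeta$ be a smooth even probability density supported in $[-1,1]$. Since $D(x)+\sigma x$ is nondecreasing,
$$\zeta*D(x-1)-\sigma\le D(x)\le\zeta*D(x+1)+\sigma$$
so it is enough to bound $\zeta*D$.

In cases II and III, averaging (2.5) over $y$ gives $\|\Phi(x)\|_p\le C\lambda$. Take $f=\zeta*\mathbf 1_{[0,r]}$ with $r\le W$. By (1.1), $\int f\rho=\int\Phi\,\mathcal Kf$, where
$$\mathcal Kf(x)=\frac{f(x)}{\tilde v(0)}+\frac12\int K(y)\,[2f(x)-f(x+y)-f(x-y)]\,dy$$
The bracket has $L^1(dx)$ norm at most $C\min(y^2,|y|,r)$, while $K(y)\le C/y^2$ and $1/\tilde v(0)\le C/W$. Hence $\int|\mathcal Kf|\le C\lambda$. This gives (2.8) for $|r|\le W$, and the triangle inequality does the rest.

In case I, $\tilde D(k)=\tilde\Phi(k)\tanh(Wk/2)/i\pi$, that is,
$$\zeta*D(x)=\int_0^\infty\frac{\zeta*\Phi(x-y)-\zeta*\Phi(x+y)}{\pi W\sinh(\pi y/W)}\,dy$$
By (2.5), the numerator has norms at most $C\min(y,1)(\lambda+\mu y)$, and (2.8) follows.

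Now average $\langle|D(r)-D(0)|^2\rangle=L^{-1}\sum_k2S(k)(1-\cos kr)/k^2$ over $0<r<W$. This gives
$$\frac1L\sum_k\frac{S(k)}{1+W^2k^2}\le\frac{C\lambda^4}{W^2},\qquad\text{and in case I}\quad\frac1L\sum_k\frac{S(k)}{k^2}=\langle D^2\rangle\le C\lambda^4 \tag{2.9}$$

Differentiation of (2.2) yields
$$\frac{\partial\omega_L}{\partial W}=\frac1{2L}\sum_kS(k)\frac{\partial\tilde v(k)}{\partial W} \tag{2.10}$$
Here $|\partial_W\tilde v|\le C/(1+W^2k^2)$ in cases II and III, and $|\partial_W\tilde v|\le C/W^2k^2$ in case I. Therefore
$$|\partial_W\omega_L|\le C\lambda^4/W^2,\qquad|\omega_L(W)-\omega_L(W')|\le C\lambda^4/W\quad(W\le W'\le L/4) \tag{2.11}$$

## 3. AN EXACT SUM RULE

### 3.1. Derivation

For a smooth periodic $\psi$, the change of variables $x_i\to x_i+\theta\psi(x_i)$ preserves the cyclic order when $\theta$ is small. At first order in $\theta$ it gives
$$\langle F\,B(\psi)\rangle=\Big\langle\sum_i\psi(x_i)\partial_iF\Big\rangle,\qquad B(\psi)=\sum_i[\beta\psi(x_i)\partial_iH-\psi'(x_i)] \tag{3.1}$$
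At fixed $L$, all the observables $F$ used below are bounded, with bounded derivatives along such deformations. The identity extends to complex $\psi$ by linearity.

The kernel $v_L'(x-y)[\psi(x)-\psi(y)]$ is smooth and equals $-\psi'(x)$ on the diagonal. Its integral over $y$ is $-v_L*\psi'(x)$. Inserting $n=\sigma+\rho$, we find
$$B(\psi)=-\beta\sigma\int(v_L*\psi')\,\rho+R(\psi),\qquad R(\psi)=\frac\beta2A(\psi)-\int\psi'\,T \tag{3.2}$$
where
$$A(\psi)=\iint v_L'(x-y)[\psi(x)-\psi(y)]\,\rho(x)\rho(y)\,dx\,dy$$
$$T(x)=\sum_i\Big(1-\frac{\beta q_i^2}2\Big)\delta(x-x_i)-\beta\sum_i\frac{\partial U}{\partial g_i}\mathbf 1_{(x_i,x_{i+1})}(x) \tag{3.3}$$
We call $T$ the local stress. Since $|g_i\partial U/\partial g_i|\le C$, each particle and each gap carries a bounded amount of it.

Choose $\psi=(i/k)e^{-ikx}$, and denote the corresponding quantities by $B_k$, $R_k$, $A_k$. Define $S_R$, $S_A$, $S_T$ as $L^{-1}$ times the mean square moduli of $R_k$, $A_k$, $\tilde T(k)$. With $F=\tilde\rho(k)^*$, (3.1) gives
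$$\langle\tilde\rho(k)^*B_k\rangle=-\sigma L \tag{3.4}$$

Next apply (3.1) with the field $\psi^*$ and $F=B_k$. Since $\psi^*\psi'$ is constant, $\sum_i\partial_iH=0$ and $\psi^*\psi''=-1$,
$$\langle|B_k|^2\rangle=\Big\langle N+\beta\sum_{i,j}\psi(x_i)^*\psi(x_j)\,\partial_i\partial_jH\Big\rangle$$
The Coulomb part of the double sum is $\iint\kappa(x-y)n(x)n(y)\,dx\,dy-\frac12\sum q_i^2$, where $\kappa(x)=v_L''(x)(1-\cos kx)/k^2$. With $J(k)=k^2\tilde v(k)$ and $J(0)=\mu$, the Fourier coefficients of $\kappa$ are $\tilde\kappa(0)=\tilde v(k)$ and, for $k'\ne0$,
$$\tilde\kappa(k')=\frac{J(k'+k)+J(k'-k)-2J(k')-\mu\mathbf 1_{k'=\pm k}}{2k^2}$$
Thus $\langle|B_k|^2\rangle=L[\beta\sigma^2\tilde v(k)+M(k)]$, with
$$M(k)=\frac1L\Big\langle\sum_i\Big(1-\frac{\beta q_i^2}2\Big)+\beta\sum_{i,j}\psi(x_i)^*\psi(x_j)\,\partial_i\partial_jU\Big\rangle+\frac\beta L\sum_{k'}\tilde\kappa(k')S(k') \tag{3.5}$$

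Finally, expand $\langle|R_k|^2\rangle$ using $R_k=B_k+\beta\sigma\tilde v\tilde\rho$ and (3.4). The result is the sum rule
$$\beta\tilde v(k)S(k)=1+\frac{S_R(k)-M(k)}{\beta\sigma^2\tilde v(k)} \tag{3.6}$$

The conductor assumption of ref. 1 amounts to dropping the last term. We shall estimate that term with the weighted sum
$$[X]=\frac1L\sum_k\frac{X(k)}{(1+W^2k^2)^4}$$

### 3.2. The term $M$

The first part of (3.5) is bounded, because $|\psi(x_{i+1})-\psi(x_i)|\le g_i$ and $N\le\sigma L$.

In the three geometries $J$ is $C^2$, with $|J''(k')|\le CW/(1+W^2k'^2)$. The second difference in $\tilde\kappa$, divided by $k^2$, is then at most $CW(1+W^2k^2)/(1+W^2k'^2)$ in absolute value. Using both parts of (2.9),
$$\Big|\frac1L\sum_{k'}\tilde\kappa(k')S(k')\Big|\le\frac{C\lambda^4}W(1+W^2k^2),\qquad\text{whence}\quad[\,|M|\,]\le\frac CW \tag{3.7}$$

### 3.3. The long-range part of the stress

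We show that
$$[S_A]\le C\lambda^8/W^2 \tag{3.8}$$

Let $\chi(x)=\frac14(1+|x|)e^{-|x|}$, a $C^2$ function with $\tilde\chi(k)=(1+k^2)^{-2}$. Let $\Theta$ be a primitive of $\chi$, and put $G(x,y)=w'(x-y)[\Theta(x)-\Theta(y)]$. With $\rho$ extended periodically to the whole line, define
$$a(z)=\frac1W\iint G\Big(\frac{x-z}W,\frac{y-z}W\Big)\rho(x)\rho(y)\,dx\,dy+\frac\mu W\int\chi\Big(\frac{x-z}W\Big)D(x)^2dx$$

The second term of (2.4) contributes $-2\mu\int\psi D\,dD=\mu\int\psi'D^2$ to $A(\psi)$. Unfolding the sum over $j$ in $w_L$, one finds $\tilde a(k)=\tilde\chi(Wk)A_k$ for $k\ne0$. By Parseval's identity, $[S_A]\le\langle a(0)^2\rangle$.

After two integrations by parts, the first term of $a(0)$ is
$$\frac1W\iint[D(Wx)-D(0)]\,[D(Wy)-D(0)]\;\partial_x\partial_yG(x,y)\,dx\,dy$$
We claim that $\partial_x\partial_yG$ is a measure against which $(1+|x|)(1+|y|)$ is absolutely integrable.

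For $|x-y|\le1$, write $G=(x-y)w'(x-y)\int_0^1\chi(y+\theta(x-y))\,d\theta$. The first factor is continuous, and smooth on each side of the diagonal. The second decays exponentially, together with its first two derivatives.

For $r=|x-y|\ge1$,
$$\partial_x\partial_yG=-w'''(x-y)[\Theta(x)-\Theta(y)]-w''(x-y)[\chi(x)+\chi(y)]$$
At fixed $r$, the weighted integrals of these two terms are $O(r^{-5}r^3)$ and $O(r^{-4}r)$, which proves the claim.

Now (2.8), with $p=4$, gives $\|a(0)\|_2\le C\lambda^4/W$, and (3.8) follows.

It remains to estimate $[S_T]$. This is the only place where the differentiability of $\omega(\infty)$ is used.

## 4. THE BULK LIMIT AND THE LOCAL STRESS

### 4.1. Neutral blocks

A *block* is a configuration on a segment $[0,\ell]$, of total charge $Q$, provided with its own neutralizing background. Let $\rho^0=n-Q/\ell$ and $D^0(x)=\int_0^x\rho^0$. Let $U_b$ be the sum (2.1) over the sets of $m+1$ consecutive particles of the segment, and put
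$$H_b=-\frac12\iint_{x\ne y}\ln|x-y|\,\rho^0(x)\rho^0(y)\,dx\,dy+U_b,\qquad\Lambda=1+\int_0^\ell\frac{\ell\,D^0(x)^2}{x(\ell-x)}\,dx \tag{4.1}$$
Note that $\int(D^0)^2\le\ell\Lambda/4$.

Let the ring be divided into blocks of lengths at most $W$, and let $H^0$ be its energy when each block has its own background. Then
$$\Big|H^0-\sum_bH_b\Big|\le C_0\sum_b\Lambda_b \tag{4.2}$$
with $C_0$ independent of $\sigma$ and of the geometry. Indeed, the difference has three parts.

- At most $m$ terms of $U$ straddle each boundary.
- Within a block, $v_L+\ln|x|$ has a second derivative $O(W^{-2})$. After two integrations by parts it contributes $O(\Lambda_b)$.
- Two different blocks interact with the energy $-\iint v_L''(x-y)D^0(x)D^0(y)\,dx\,dy$, where $0\le v_L''\le C/x^2+\mu/L$. For the $C/x^2$ term, use $2|D^0(x)D^0(y)|\le D^0(x)^2+D^0(y)^2$. Integration over $y$ outside the block of $x$ then produces the weight in (4.1). The $\mu/L$ term gives at most $\mu\int(D^0)^2\le C\sum\Lambda_b$.

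For $Q\ge1$, let $Y(Q,s)$ be the integral of $e^{-\beta(H_b+C_0\Lambda)}d\nu$ over the blocks of charge $Q$ and length $Qe^s$. Define
$$\phi(s)=\sup_{Q\ge1}Q^{-1}\ln Y(Q,s) \tag{4.3}$$

Dilate a block by a factor $e^r$. Then $\Lambda$ is unchanged, $d\nu$ is multiplied by $e^{rN}$, and the logarithmic energy increases by $\frac r2\sum q_i^2$. The logarithm of the weight $e^{-\beta(H_b+C_0\Lambda)}d\nu$ therefore has, at $r=0$, the derivative
$$T_b=\sum_i\Big(1-\frac{\beta q_i^2}2\Big)-\beta\sum_ig_i\frac{\partial U_b}{\partial g_i},\qquad|T_b|\le CQ \tag{4.4}$$
Its second derivative is bounded by $2C_1Q$ for all $r$, with some constant $C_1$.

It follows that $\ln Y(Q,s)+C_1Qs^2$ is convex in $s$. Hence $\phi(s)+C_1s^2$ is convex.

### 4.2. Lower bound on the partition function

From now on, $s=-\ln\sigma$. Fix $Q$ and take $W'\ge\max(W,Q/\sigma)$. In the system with parameter $W'$, keep only the configurations made of consecutive blocks of charge $Q$ and length $Q/\sigma$, completed by fewer than $Q$ blocks of charge 1 and length $1/\sigma$.

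For these configurations $H=H^0$. By (4.2), $\liminf L^{-1}\ln\Xi\ge\sigma Q^{-1}\ln Y(Q,s)$. Return to $W$ by means of (2.11), and take the supremum over $Q$:
$$\liminf_{L\to\infty}L^{-1}\ln\Xi\ge\sigma\phi(s)-C\lambda^4/W \tag{4.5}$$

In cases II and III the pair potential is positive, so $H\ge-C(W)L$. Thus (4.5) also shows that $\phi$ is finite everywhere.

### 4.3. Upper bound on the partition function

Cut the ring into equal blocks of length $\ell$, with $1\le\ell\le W$. By (2.8), $Q-\sigma\ell$ and $D^0(x)$ have norms at most $C\lambda^2$.

Within a distance $x\le1$ of an end of the block, a particle is present with probability at most $\sigma x$. The Schwarz inequality then gives $\langle(D^0)^2\rangle\le C\lambda^4\sqrt x$ at that distance from the end. Hence $\langle\Lambda\rangle\le C\lambda^5$.

Write $\rho=\rho^0+\rho^1$, where $\rho^1$ equals $(Q_b-\sigma\ell)/\ell$ on block $b$. The self-energy of $\rho^1$ is nonnegative, so
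$$H\ge H^0-\int D^0\,(v_L*\rho^1)'\,dx$$
Since $|k|\tilde v\le\pi+\mu/|k|$, the last integral is bounded, in terms of $L^2$ norms on the ring, by
$$|D^0|_{L^2}\big(\pi|\rho^1|_{L^2}+\mu|D-D^0|_{L^2}\big)$$
The mean of this expression is at most $C\lambda^4L/\ell$. With (4.2), we get $\langle H\rangle\ge(L/\ell)[\langle H_b+C_0\Lambda\rangle-C\lambda^5]$.

Now $\ln\Xi=\mathcal S-\beta\langle H\rangle$, where $\mathcal S$ is the entropy relative to $\nu$. The measure $\nu$ is a product over the blocks, and all blocks have the same law, of entropy $\mathcal S_b$. Subadditivity gives $\mathcal S\le(L/\ell)\mathcal S_b$. Thus
$$\frac\ell L\ln\Xi\le\mathcal S_b-\beta\langle H_b+C_0\Lambda\rangle+C\lambda^5 \tag{4.6}$$

We use the Gibbs inequality $\mathcal S_b+\langle X\rangle\le\ln\int e^Xd\nu$, letting each block choose its own dilation. Let $\alpha$ be any function of the block whose values are multiples of $1/W$ in $[-1,1]$. Put $r=\alpha+\ln(Q/\sigma\ell)$, with $r=0$ if $Q=0$, and
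$$X=-\beta(H_b+C_0\Lambda)+rT_b-C_1r^2Q-Q\phi(s+\alpha)-|Q-\sigma\ell|$$

For given values of $\alpha$ and $Q\ge1$, the dilation by $e^r$ brings the length to $Qe^{s+\alpha}$. By (4.3) and (4.4), the corresponding part of $\int e^Xd\nu$ is at most $e^{-|Q-\sigma\ell|}$. The same holds for $Q=0$. Summing over $Q$ and $\alpha$ gives $\int e^Xd\nu\le CW$.

With $y=Q/\sigma\ell$, we have $y|\ln y|\le|y-1|+(y-1)^2$ and $y\ln^2y\le(y-1)^2$. Replacing $r$ by $\alpha$, and $C_1$ by $2C_1$, therefore costs at most $C\lambda^4$ in $\langle X\rangle$. Then (4.6) becomes
$$\frac\ell L\ln\Xi+\big\langle\alpha T_b-Q\phi(s+\alpha)-2C_1\alpha^2Q\big\rangle\le C\lambda^5 \tag{4.7}$$

Take $\alpha=0$ and $\ell\ge W/2$, and recall that $\langle Q\rangle=\sigma\ell$. Together with (4.5), this gives, for all large $L$,
$$|\beta\omega_L(W)+\sigma\phi(s)|\le C\lambda^5/W \tag{4.8}$$

The pure log-gas, $W=\infty$, has $\tilde v=\pi/|k|$, which lies between the $\tilde v$ of cases III and I. The Hamiltonians (2.2) are ordered in the same way. So its grand potential converges as $L\to\infty$, to
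$$\beta\omega(\infty)=-\sigma\phi(-\ln\sigma)$$
Since $\phi+C_1s^2$ is convex, part (a) of the theorem is proved.

### 4.4. Fluctuations of the stress

Assume that $t=\phi'(s)$ exists, and put
$$\xi=T_b/Q-t,\qquad e(\alpha)=\phi(s+\alpha)-\phi(s)-t\alpha+2C_1\alpha^2$$
with $\xi=0$ for an empty block. By (4.4), $\xi$ is bounded. Subtracting (4.5) from (4.7) gives, for large $L$,
$$\big\langle Q\,[\alpha\xi-e(\alpha)]\big\rangle\le C\lambda^5 \tag{4.9}$$

Given $\eta>0$, choose $\alpha_0\le1/2$ such that $e(\alpha)\le\eta|\alpha|$ for $|\alpha|\le2\alpha_0$. For $W\ge1/\alpha_0$, let $\alpha$ have the sign of $\xi$ and a fixed modulus in $[\alpha_0,2\alpha_0]$. Then (4.9) gives $\langle Q|\xi|\rangle\le\eta\sigma\ell+C\lambda^5/\alpha_0$. Hence
$$\langle Q\xi^2\rangle\le C\eta\ell+C_\eta\lambda^5 \tag{4.10}$$

If $\phi$ has a second-order expansion at $s$, there is a constant $C'\ge\sup|\xi|$ with $e(\alpha)\le C'\alpha^2$ on $[-1,1]$. Let $\alpha$ be the allowed value nearest to $\xi/2C'$. Then $\alpha\xi-e(\alpha)\ge\xi^2/4C'-C'/W^2$, and (4.10) holds with $\eta=0$.

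The integral of $T$ over the block differs from $T_b$ by a bounded amount, which comes from the terms of $U$ straddling its ends. So
$$\int_0^\ell T-t\sigma\ell=Q\xi+t(Q-\sigma\ell)+O(1)$$
Moreover $Q^2\xi^2\le2\sigma\ell\,Q\xi^2+C(Q-\sigma\ell)^2$. By (4.10) and (2.8), the mean square of $\ell^{-1}\int_0^\ell T-t\sigma$ is at most $C\eta+C_\eta\lambda^5/\ell$. By Parseval's identity, it is at least $(2L)^{-1}\sum_{|k|\le1/\ell}S_T(k)$.

For $\ell\le2$ we use instead the bound $\|\int_0^\ell T\|_2\le C\lambda^2$, from (3.3) and (2.8). Altogether, for $k_0\ge1/W$,
$$\frac1L\sum_{|k|\le k_0}S_T(k)\le C\eta+C_\eta\lambda^5(k_0+k_0^2)$$
Summing over $k_0=2^j/W$ with weights $2^{-8j}$ gives $[S_T]\le C\eta+C_\eta\lambda^5/W$.

Combining this with (3.7) and (3.8), we obtain
$$\limsup_{L\to\infty}\big([S_R]+[\,|M|\,]\big)\le C\epsilon(W) \tag{4.11}$$
Here $\epsilon(W)\to0$ under the hypothesis of (b), and may be taken nonincreasing. Under the hypothesis of (c), $\epsilon(W)=\lambda^5/W$.

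## 5. UNIVERSAL PROPERTIES

### 5.1. Charge correlations

The left-hand side of (1.2) is $L^{-1}\sum_k\beta S(k)W^2\tilde f_1(Wk)\tilde f_2(-Wk)$. Insert (3.6). The first term gives a Riemann sum for the integral in (1.2). In the second, $W/\tilde v(k)\le C(1+W|k|)$ and the $\tilde f_j$ decrease rapidly, so it is bounded by $C[S_R]+C[\,|M|\,]$. This proves (1.2).

Let $f_W(x)=f(x/W)$ and $Z=\rho_W(f)$. Choose $\psi$ with $\psi(0)=0$ such that $\psi'$ has the Fourier coefficients $\tilde f_W(k)/\tilde v(k)$. By (3.2), $B(\psi)=-\beta\sigma Z+R(\psi)$, with $\langle R(\psi)^2\rangle\le C[S_R]$. Also
$$\sum_i\psi(x_i)\partial_iZ=-\sigma\int\psi'f_W+\int\psi f_W'\,\rho$$

As $L\to\infty$, the first integral tends to $V=\int|\tilde f|^2/\tilde v_1\,dk/2\pi$. Since $|\psi'|\le C/W$, the function $\psi f_W'$ has total variation $O(1/W)$. By (2.8), the second integral has norms at most $C\lambda^2/W$.

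With $F=e^{i\theta Z}$, (3.1) now reads
$$\frac d{d\theta}\langle e^{i\theta Z}\rangle=-\frac{\theta V}\beta\langle e^{i\theta Z}\rangle+o(1)$$
uniformly for bounded $\theta$. Hence $Z$ tends in law to a centred Gaussian variable of variance $V/\beta$.

### 5.2. Free energy or grand potential

From (2.10) and (3.6),
$$\beta\frac{\partial\omega_L}{\partial W}=\frac1{2L}\sum_k\frac{\partial\ln\tilde v}{\partial W}-\frac1{2\beta\sigma^2L}\sum_k(S_R-M)\frac{\partial}{\partial W}\frac1{\tilde v} \tag{5.1}$$

In cases I, II and III, $\partial_W\ln\tilde v$ equals
$$-\frac k{\sinh Wk},\qquad\frac{2|k|}{e^{2W|k|}-1},\qquad\frac k{\sinh Wk}$$
respectively. In each case the first term of (5.1) tends to $-c/W^2$. In the second term, $|\partial_W\tilde v^{-1}|\le CW^{-2}e^{-W|k|/2}$, so it is $O(\epsilon(W)/W^2)$ by (4.11). This is the first relation of (1.3).

Integrate from $W$ to $W'$ and let $L\to\infty$, using the uniform bound (2.11). Then let $W'\to\infty$, using (4.8). This gives the second relation, and completes the proof of the theorem.

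One inequality survives at the exceptional densities, if there are any. Indeed $S_R\ge0$, and its contribution to (5.1) has the sign of $-c$, while (3.7) holds at every density. The force is therefore always at least as strong as the universal one, up to $O(W^{-3})$.

### 5.3. Non-zero potential difference

In cases II and III, let the line carry a net charge density $\sigma_e$, the mobile charge density remaining $\sigma$. This adds the constant $\frac12\tilde v(0)\sigma_e^2L$ to $H$. The correlations are unchanged, and $\omega$ gains $\pi\sigma_e^2W$ in case II and $\pi\sigma_e^2W/4$ in case III. Equations (3.11a) and (4.8a) of ref. 1 are thereby established for the present systems.

### 5.4. Solvable model

Consider the one-component plasma, with unit charges, $U=0$ and $\Gamma=\beta$. Then $\phi$ is linear in $s$, and there is no exceptional density.

Since $T=(1-\Gamma/2)n$, (2.9) and (3.8) give $[S_R]\le C\lambda^8/W^2$. By (3.5) and (3.7), $M$ may be replaced by $\sigma(1-\Gamma/2)$ with an error of the same order. Then (3.6) agrees with the known small-$k$ expansion for the pure log-gas.$^{(13)}$ Integration of (5.1) gives the additional term
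$$\frac{2-\Gamma}{8\pi\Gamma\sigma}\int\Big(\frac1{\tilde v(k)}-\frac{|k|}\pi\Big)dk$$
Thus, for every $\Gamma>0$,
$$\beta\omega(W)=\beta\omega(\infty)+\frac cW+\frac{2-\Gamma}{\Gamma\sigma}\,\frac{c'}{W^2}+O\Big(\frac{\ln^8W}{W^3}\Big) \tag{5.2}$$
with $c'=-1/24$, $1/96$ and $1/12$ in cases I, II and III.

The $W^{-2}$ term depends on the temperature and on the density. So the power of $W$ in part (c) cannot be improved, and universality stops at order $1/W$.

Formula (5.2) can be checked against the exact free energies of case I, eqs. (2.23) of ref. 1. At $\Gamma=2$ they contain no $W^{-2}$ term, as required. At $\Gamma=1$ and $4$, only the terms of index $0$ and $-1$ in the series matter at large $W$. Expansion near the upper end of the integral gives
$$\beta\omega(W)-\beta\omega(\infty)=\frac\pi{12W}+\frac{\pi^2\sigma}{6(4\pi\sigma W+b)}+O(W^{-4})$$
with $b=4$ for $\Gamma=1$ and $b=-2$ for $\Gamma=4$. The $W^{-2}$ terms are $-1/(24\sigma W^2)$ and $1/(48\sigma W^2)$, in agreement with (5.2).

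## 6. CONCLUSION

For mixtures of positive ions on a line, the conducting behaviour postulated in ref. 1 is a consequence of the Hamiltonian. By the sum rule (3.6), the microscopic detail enters the long-wavelength charge correlations only through a bounded term and through the fluctuations of the local stress. Large fluctuations of that stress would allow the blocks to be sorted and dilated separately with a gain in free energy, which is impossible where the bulk grand potential is differentiable. The universal correlation functions and the amplitudes $\pi/8$, $-\pi/24$ and $-\pi/8$ follow at all temperatures.

Three questions are not settled here. We have shown that the exceptional set of densities is at most countable, but not that it is empty in general. Hard cores and mobile charges of both signs are not covered, since the proof uses the boundedness of $u$ and the positivity of the charges. Finally, the plane with $1/r$ interactions, also treated in ref. 1, is not reached: there the boundary errors in a block argument like that of Section 4 are at least as large as the universal term.
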